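\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\title{\bf Homologically Trivial Symmetries of Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $X$ be a normal complex surface singularity with link $L$, and let $G$ be a maximal reductive subgroup of $\Aut X$. M\"uller \cite{M} studied $G$ through its action on the minimal good resolution. For weighted homogeneous $X$, not a cyclic quotient, he proved that $G$ acts on the central curve with kernel $\C^*$ and that $G/\C^*$ acts faithfully on $H_1(L,\Z)$. If $X$ is not weighted homogeneous then $G$ is finite, and much less is known. Cusp singularities were treated by Pinkham \cite{P2} and by Wall, see \cite{M}. M\"uller computed $G$ for the exceptional unimodal singularities. He also observed that the kernel of the action on an invariant exceptional curve is cyclic, and likewise the kernel of the action on the resolution graph if $X$ is rational or minimally elliptic and not a cusp. The purpose of this paper is to remove the homogeneity hypothesis from his two theorems.

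The role of the central curve is taken over by the nodes, that is, the exceptional curves of positive genus or of valency at least three. If $X$ is not weighted homogeneous, the subgroup $C\le G$ fixing the nodes pointwise is cyclic. For every resolution graph we determine exactly which cyclic groups occur in $C$ (Theorem 1). For star shaped graphs this leads to the Hurwitz type bound
\[|G|\le 84\cdot(-P\cdot P),\]
where $-P\cdot P$ is Wahl's characteristic number \cite{W2}. The bound is attained infinitely often (Theorem 2). It is a counterpart to Ganter's bound on $|G/\C^*|$ for weighted homogeneous Gorenstein singularities, see \cite[section 4]{M}, but needs no Gorenstein assumption.

Our main concern is the kernel $K$ of the action of $G$ on $H_1(L,\Z)$. We give a necessary and sufficient condition for an arbitrary automorphism of an arbitrary $X$ to act trivially on $H_1(L,\Z)$ (Theorem 3). For $X$ not weighted homogeneous it has the following consequences (Theorem 4). If the resolution graph has a circuit then $K=1$. If $H_1(L,\Z)$ is not a finite cyclic group then $K$ is cyclic. If $H_1(L,\Z)\simeq\Z_n$ then $K$ embeds into $\GL(2,\C)/\Z_n$. For each prescribed homology group of even rank, every finite group allowed by these rules occurs. In particular, the finite groups which act on singularities with homology sphere link are precisely the finite subgroups of $\GL(2,\C)$. We then classify all pairs $(G,K)$ (Theorem 5), and we determine for each single graph the groups which act homologically trivially on some singularity with that graph (Theorem 6).

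Several of our tools are classical. The relation between the homology of the link and line bundles on the resolution goes back to Mumford \cite{Mu}, and the action on $H_1(L,\Z)$ for simple elliptic singularities to Looijenga and Wahl \cite{LW}. Eigenvalues of automorphisms along chains of curves were used by Favre and Ruggiero \cite{FR}. For the comparison of a star shaped singularity with a weighted homogeneous one see \cite{Gr,TW}, and for the role of the Euler derivation see \cite{SW,W1}. Our examples are built by an equivariant form of splicing \cite{EN}.

\section{The action on the nodes}
We take from \cite[section 2]{M} that every finite subgroup of $\Aut X$ is conjugate to a subgroup of $G$, and that $G$ is finite unless $X$ is weighted homogeneous.

A resolution is \emph{good} if its exceptional divisor $E$ has normal crossings and smooth components $E_v$, $v\in V$. Two components may meet more than once. The dual graph $\G$ is weighted by the genera and by the numbers $E_v\cdot E_v=-b_v$. Let $M$ be the negative of the intersection matrix. The determinant of a subgraph $B$ is that of the corresponding principal submatrix $M_B$. Unless stated otherwise we use the minimal good resolution, to which all automorphisms lift.

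A \emph{node} is a component which is irrational or contains at least three double points of $E$. If there is a node, the remaining components form chains. Such a chain is either a \emph{leg}, with one free end, or the interior of a \emph{bridge}, an oriented path from a node to a node. The two ends of a bridge may coincide and its interior may be empty. We call $\G$ \emph{star shaped} if it has a node but no bridge. Weighted homogeneous singularities have no bridges \cite{OW}.

Let a finite group $S$ act faithfully on a good resolution, preserve $E_v$, and fix $x\in E_v$. The \emph{pair} $(\tau,\nu)$ at $x$ consists of the characters of $S$ on the tangent line and the normal line of $E_v$. By Cartan's linearization, $\tau$ and $\nu$ have trivial common kernel. In particular, a finite group fixing a component pointwise is cyclic. If $x$ is a double point, the other curve through $x$ has the pair $(\nu,\tau)$. Suppose that $E_v$ is rational of self intersection number $-b$, and that $x'\ne x$ is a fixed double point on $E_v$. The normal bundle has coordinates $(z,t)$ at $x$ and $(z^{-1},z^bt)$ at $x'$, and $S$ acts by $(\tau z,\nu t)$. So the passage from $E_v$ to the next curve through $x'$ transforms the pair by
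\begin{equation}\label{step}
(\tau,\nu)\mapsto(\tau^b\nu,\tau^{-1}).
\end{equation}

Conversely, such linear data can be realized. For a finite group $F$, an \emph{$F$-plumbing} consists of finitely many line bundles $N_v\to E_v$ on smooth complete curves, a faithful action of $F$ by bundle maps on their disjoint union, and an $F$-invariant finite collection of disjoint couples $\{x,x'\}$ of marked points. We require that $x$ and $x'$ lie on different curves, that no element of $F$ interchanges them, and that their common stabilizer has pairs $(\tau,\nu)$ at $x$ and $(\nu,\tau)$ at $x'$. The couples are the edges of a graph with weights $\deg N_v$, which we assume to be connected.

\begin{lemma}\label{plumb}
If the graph of an $F$-plumbing is negative definite, then $F$ acts on a good resolution of a normal surface singularity with this graph, inducing the given action on the normal bundles.
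\end{lemma}
\begin{proof}
For one couple in each orbit choose bundle coordinates $(z,t)$ at $x$ and $(z',t')$ at $x'$ in which the stabilizer is diagonal, and glue by $(z,t)=(t',z')$. Transport this gluing by $F$. We obtain a smooth surface germ along $\bigcup E_v$ with an action of $F$. The curve can be contracted by \cite{Gr}.
\end{proof}

Two operations on plumbings will be used. Let $x$ be an unmarked point with stabilizer $S$ and pair $(\tau,\nu)$. An $S$-plumbing with an unmarked fixed point of pair $(\nu,\tau)$ can be \emph{attached} at $x$; it is understood that its translates are attached at the other points of the orbit of $x$. By (\ref{step}), any chain of rational curves can be attached in this way. Secondly, call an unmarked point \emph{general} if its stabilizer acts trivially on the curve through it. We can \emph{twist} the bundles by a negative multiple of the orbit of a general point. This lowers the weights and changes none of the pairs.

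We now introduce the numerical invariants. For a bridge $\gamma$ with inner weights $-b_1,\dots,-b_l$ put
\[u_0=0,\quad u_1=1,\quad u_{i+1}=b_iu_i-u_{i-1},\qquad n_\gamma=u_{l+1},\quad q_\gamma=u_l .\]
Then $n_\gamma$ is the determinant of the inner chain and is prime to $q_\gamma$. Let $n(\G)$ be the greatest common divisor of all $n_\gamma$ and of the numbers $1-\prod_j(-q_{\gamma_j})$, where $\gamma_1\cdots\gamma_s$ runs through the closed paths of bridges. For a tree this is just the greatest common divisor of the $n_\gamma$, because $q_\gamma q_{\bar\gamma}\equiv1$ mod $n_\gamma$ for the reverse bridge $\bar\gamma$.

If $\G$ is star shaped, let its node $E_0$ have genus $g$ and weight $-b$. Let the legs meet $E_0$ in $p_1,\dots,p_r$, and let $\alpha_i/\beta_i$ be their continued fractions, read from the centre. With a conormal divisor $D_0$ and a canonical divisor $Q_0$ of $E_0$ put
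\[D=D_0-\sum_i\frac{\beta_i}{\alpha_i}\,p_i,\qquad Q=Q_0+\sum_i\Bigl(1-\frac1{\alpha_i}\Bigr)p_i .\]
The numbers $e=\deg D>0$, $\chi=\deg Q$ and
\[d_k=\deg\fl{2Q-kD}=4g-4+2r-kb+\sum_{i=1}^r\Bigl\lfloor\frac{k\beta_i-2}{\alpha_i}\Bigr\rfloor\]
depend only on $\G$.

Let $C\le G$ be the subgroup fixing all nodes pointwise. If $X$ has a node and is weighted homogeneous then $C=\C^*$ by \cite[Theorem 2]{M}. If it has a node and is not weighted homogeneous then $C$ is finite cyclic.

\begin{theorem}\label{nodes}
Let $\G$ be the graph of a minimal good resolution, with at least one node, and let $m\ge1$. There is a singularity with graph $\G$, not weighted homogeneous, for which $m$ divides $|C|$ if and only if

{\rm (i)} $\G$ has a bridge and $m$ divides $n(\G)$, or

{\rm (ii)} $\G$ is star shaped and $m$ divides some $k\ge1$ with $d_k\ge0$.
\end{theorem}
\begin{proof}
Suppose first that $\G$ has a bridge. The group $C$ preserves every component and acts on the normal bundle of a node $E_v$ by a faithful character $\nu_v$. Let $\gamma$ lead from $v$ to $w$. By (\ref{step}) its $i$-th curve has the pair $(\nu_v^{u_i},\nu_v^{-u_{i-1}})$. For $i=l+1$ this gives
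\begin{equation}\label{bridge}
\nu_v^{n_\gamma}=1,\qquad \nu_w=\nu_v^{-q_\gamma}.
\end{equation}
Hence $|C|$ divides $n(\G)$. Conversely, if $m$ divides $n(\G)$ then there are faithful characters $\nu_v$ of $\Z_m$ satisfying (\ref{bridge}) for all bridges. Let $\Z_m$ act by the scalar $\nu_v$ on a bundle over the node $E_v$, and on the other bundles according to (\ref{step}). Lemma \ref{plumb} yields the required singularity.

Now let $\G$ be star shaped, and let $Y$ be obtained from the resolution by contracting the legs. Near $p_i$ the pair $(Y,E_0)$ is the quotient of $(\C^2,\{t=0\})$ by $(z,t)\mapsto(\eta z,\eta^{\beta_i}t)$, $\eta^{\alpha_i}=1$. At other points of $E_0$ take ordinary coordinates with $E_0=\{t=0\}$. For $k\ge0$ let $\cS_k$ be the sheaf on $Y$ of invariant vector fields in $t^k(\OO\,\partial_z+\OO\,t\partial_t)$, and put $\cA_k=\cS_k/\cS_{k+1}$. The functions $z^{\alpha_i}$ and $t/z^{\beta_i}$ are coordinates on the resolution at $p_i$. Expressing the invariant monomials in them, one obtains the exact sequence on $E_0$
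\[0\to\OO(\fl{kD})\to\cA_k\to\OO(\fl{kD-Q})\to0,\]
whose left term is spanned by the multiples of $t\partial_t$. By Serre duality,
\begin{equation}\label{serre}
H^1(\fl{kD})^*\simeq H^0(\fl{Q-kD}),\qquad H^1(\fl{kD-Q})^*\simeq H^0(\fl{2Q-kD}).
\end{equation}
The class $\varepsilon\in H^0(\cA_0)$ of $t\partial_t$ does not depend on the coordinates.

We claim that $X$ is weighted homogeneous if $\varepsilon$ lifts to $H^0(\cS_0/\cS_k)$ for all $k$. Indeed, $-E_0$ is ample for $Y\to X$, so $H^1(\cS_k)=0$ for large $k$ divisible by all $\alpha_i$. Hence $\varepsilon$ lifts to a section $\delta$ of $\cS_0$, which is a derivation of $\OO_X$. If $f$ vanishes to order $j$ along $E_0$ then $\delta f-jf$ vanishes to higher order. Taking $j$ minimal among the elements of the maximal ideal $\mathfrak m$, we see that $\delta$ is not nilpotent on $\mathfrak m/\mathfrak m^2$. A normal surface singularity with such a derivation is weighted homogeneous by Scheja and Wiebe \cite[section 3]{SW}.

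So if $X$ is not weighted homogeneous, there is a largest $k\ge1$ such that $\varepsilon$ lifts to $H^0(\cS_0/\cS_k)$. Average a lift over $C$. The obstruction to lifting it further is a non-zero $C$-invariant element of $H^1(\cA_k)$. Linearizing at a general point of $E_0$ shows that $C$ acts on the locally free sheaf $\cA_k$ by the $k$-th power of a faithful character. Therefore $|C|$ divides $k$. By (\ref{serre}), one of $\fl{2Q-kD}$ and $\fl{Q-kD}$ has a non-zero section. In the first case $d_k\ge0$. In the second case the square of the section shows $d_{2k}\ge0$. Thus (ii) is necessary.

Conversely, let $d_k\ge0$. Choose $E_0$ and the $p_i$ arbitrarily. As $\operatorname{Pic}^0E_0$ is divisible, we can choose $D_0$ of degree $b$ such that $\fl{2Q-kD}$ has a non-zero section. Let $Y_0=\operatorname{Spec}_{E_0}\bigoplus_{j\ge0}\OO(\fl{jD})$ be the weighted homogeneous model \cite{P1}. Cover $E_0$ by a small disc $U_1$ not containing any $p_i$ and by the complement $U_0$ of a smaller closed disc. Let $(z,t)$ be bundle coordinates over $U_1$. By (\ref{serre}) there is a field $\theta=t^kh(z)\partial_z$ over the annulus $U_0\cap U_1$ whose class in $H^1(\fl{kD-Q})$ is not zero. Reglue the germs of $Y_0$ along $U_1$ and $U_0$ by
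\[(z,t)\mapsto(z+t^kh(z),\,t).\]
The normal bundle of $E_0$ is unchanged, so the new surface $Y$ contracts to a singularity $X$ with graph $\G$. The action of $\Z_k\le\C^*$ commutes with the gluing. Hence it descends to $X$ and fixes $E_0$ pointwise.

If $X$ were weighted homogeneous, its Euler field would lift $\varepsilon$ to a section of $\cS_0$. Expand this section over $U_i$ as $t\partial_t+\sum_{j\ge1}\delta_j^{(i)}$, according to the weights of the $\C^*$-action on $Y_0$. Modulo $\cS_{k+1}$, the gluing sends $t\partial_t$ to $t\partial_t+k\theta$ and does not change fields of positive weight. Thus $k\theta=\delta^{(0)}_k-\delta^{(1)}_k$ is a coboundary, a contradiction.
\end{proof}

For a star shaped graph with $\chi>0$ one has $-P\cdot P=\chi^2/e$, see \cite[Theorem 3.2]{W2}.

\begin{theorem}\label{hurwitz}
Suppose that $X$ has a star shaped graph and is not weighted homogeneous. Then $\chi>0$, $|C|\le2\chi/e$, and
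\[|G|\le84\cdot(-P\cdot P).\]
Equality holds in the last bound for infinitely many graphs.
\end{theorem}
\begin{proof}
By Theorem \ref{nodes} there is $k\ge|C|$ with $0\le d_k\le2\chi-ke$. This gives the first two assertions. The group $G/C$ acts faithfully on $E_0$ and preserves the orders $\alpha_i$. By the Riemann--Hurwitz formula, $\chi/|G/C|$ has the form $2g'-2+\sum(1-1/m_j)$ with integers $m_j\ge2$. A positive number of this form is at least $1/42$. Hence $|G|\le42\chi\cdot2\chi/e$.

For equality let $E_0$ be a curve whose automorphism group $A$ has order $84(g-1)$. There are infinitely many such $g$, see \cite{Mac}. Let $Y_0$ be the tangent bundle of $E_0$, on which $A\times\Z_2$ acts. Then $D=Q=Q_0$. Reglue as in the last proof with $k=2$ and $\theta=t^2z^{-1}\partial_z$, where $t=dz$, around a point with trivial stabilizer in $A$. Do this simultaneously around all its translates. The resulting class in $H^1(\OO(Q_0))$ has total residue $|A|\ne0$. So the same argument shows that the singularity is not weighted homogeneous. It admits a faithful action of $A\times\Z_2$ and has $-P\cdot P=2g-2$.
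\end{proof}

\section{The action on the homology of the link}
All homology is with integral coefficients. Let $[v]$, $v\in V$, be the standard basis of $\Z^V$. For any good resolution there are natural exact sequences, see \cite[section 4]{LW},
\[0\to\Delta\to H_1(L)\to H_1(E)\to0,\qquad 0\to\bigoplus_vH_1(E_v)\to H_1(E)\to H_1(\G)\to0 .\]
Here $\Delta=\Z^V/M\Z^V$, and $[v]$ is mapped to the meridian $\mu_v$ of $E_v$.

\begin{theorem}\label{criterion}
Let $\phi$ be any automorphism of a normal surface singularity, and consider a good resolution to which it lifts. Then $\phi$ acts trivially on $H_1(L)$ if and only if

{\rm (a)} $\phi$ is the identity on each component which is irrational or lies on a circuit of $\G$, and

{\rm (b)} the components not preserved by $\phi$ span a unimodular lattice.

\noindent In this case $\phi$ does not reverse any edge of $\G$.
\end{theorem}
\begin{proof}
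Let $\sigma$ be the induced automorphism of $\G$. In the first three steps we assume that $\phi$ is trivial on $H_1(L)$.

\emph{Step 1: $\sigma$ fixes every circuit pointwise.} Being trivial on $H_1(\G)$, it preserves each circuit with its orientation. Suppose that it induces a rotation of order $k>1$ on some circuit. No path outside this circuit joins two of its vertices. For such a path would form another circuit with one of the arcs between them, and this arc would be invariant. So after deleting the edges of the circuit, each of its vertices lies in a separate connected component. These components are moved by $\sigma$, hence are trees.

For $\zeta^k=1$ let $d(\zeta)$ be the determinant of $M$ on the $\zeta$-eigenspace of $\sigma$ in $\C^V$. The group of coinvariants of $\sigma^j$ in $\Delta$ is the cokernel of $M$ on the free abelian group generated by the orbits of $\sigma^j$ in $V$. Its order is the determinant of $M$ on the $\sigma^j$-invariants of $\C^V$. Since $\sigma$ is trivial on $\Delta$, the cases $j=1$ and $j=k$ give
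\begin{equation}\label{dets}
d(1)=|\Delta|=\prod_{\zeta^k=1}d(\zeta).
\end{equation}
Cut the circuit into $k$ consecutive arcs permuted by $\sigma$, each with $l$ vertices. A $\zeta$-eigenvector is determined by its restriction to one arc and the trees attached to it, and this restriction is an arbitrary $\sigma^k$-invariant vector. In these coordinates the block of $M$ belonging to the vertices off the circuit is independent of $\zeta$, with determinant $c_1>0$. Eliminating it changes only the diagonal of the remaining $l\times l$ block, independently of $\zeta$. This block is a tridiagonal matrix with $-1$ next to the diagonal, to which $-\zeta$ and $-\zeta^{-1}$ are added in the positions $(1,l)$ and $(l,1)$. Therefore
\[d(\zeta)=c_1(c_2-\zeta-\zeta^{-1})\]
with $c_2$ independent of $\zeta$, also for $l=1,2$. So $d(\zeta)>d(1)\ge1$ for $\zeta\ne1$, contradicting (\ref{dets}).

\emph{Step 2: proof of {\rm (b)}.} Contracting all edges of circuits gives a tree on which $\sigma$ acts. The fixed set in this tree is a subtree or the midpoint of an edge. In the first case the preserved components form a connected subgraph of $\G$ containing all circuits. Its complement consists of trees $B$, each attached by one edge to a preserved vertex $w$, and $\sigma B$ is disjoint from $B$. For $v\in B$ let $x=M_B^{-1}[v]$, extended by zero. Then $Mx-[v]$ is a multiple of $[w]$, so
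\[M(x-\sigma x)=[v]-[\sigma v].\]
As $\mu_v=\mu_{\sigma v}$, the vector $x-\sigma x$ is integral, and hence so is $x$. Thus $M_B^{-1}$ is integral, which proves (b).

In the second case $\G$ is a tree with two halves $B$ and $\sigma B$. Let $v\in B$ lie on the reversed edge. After blowing up the corresponding double point we are in the first case. But the half $B$ now has determinant $\det B+\det(B-v)\ge2$. So the second case is impossible, and no edge is reversed.

\emph{Step 3: proof of {\rm (a)}.} Let $\rho$ be a unitary character of $H_1(L)$, and let $s\in\R^V$ satisfy $\rho(\mu_w)=\exp(-2\pi is_w)$ for all $w$. The flat line bundle defined by $\rho$ on a deleted neighbourhood of $E$ has a unique extension $\cM(\rho,s)$ across $E$ in which the connection has logarithmic poles with residues $s_w$, see \cite[II.5]{De}. The construction commutes with tensor products and with $\phi^*$. The degree of $\cM(\rho,s)$ on $E_w$ is $(Ms)_w$, see \cite[Appendix B]{EV}.

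Let $E_v$ be irrational or lie on a circuit. Then $\sigma v=v$, by triviality on $H_1(E)$ or by Step 1. So $s=M^{-1}[v]$ is $\sigma$-invariant. It defines a character of $\Delta$, which we extend to a character $\rho$ of $H_1(L)$. The bundle $\cM=\cM(\rho,s)$ satisfies $\phi^*\cM\simeq\cM$. It has degree $1$ on $E_v$ and degree $0$ on all other components.

If $E_v$ has genus at least $2$, triviality on $H_1(E_v)$ already forces $\phi|E_v=1$, see \cite[V.3.1]{FK}. If $E_v$ is elliptic, $\phi$ is a translation of $E_v$ preserving a line bundle of degree $1$, hence the identity. Finally let $E_v$ be rational and lie on a circuit. The isomorphism $\phi^*\cM\simeq\cM$ acts by a scalar on the fibre over each double point of this circuit. Consider the ratio of the two scalars belonging to a curve $E_w$ of the circuit. It is $1$ if $\phi|E_w=1$, in particular if $E_w$ is irrational. If $E_w$ is rational, take the two points as $0$ and $\infty$ and write $\phi(z)=\lambda_wz$. Then the ratio is $\lambda_w^{\pm\deg\cM|E_w}$. The product of the ratios around the circuit is $1$, so $\lambda_v=1$.

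\emph{Step 4: the converse.} Assume (a) and (b). By (b) the meridians of the preserved components generate $\Delta$, so $\phi$ is trivial on $\Delta$. Let $\rho$ be any unitary character of $H_1(L)$, and choose the $s_w$ in $[0,1)$. Then $s$ is $\sigma$-invariant. The character $\psi=\phi^*\rho\cdot\rho^{-1}$ factors through $H_1(E)$, and its flat bundle is
\[\cM(\psi,0)=\phi^*\cM(\rho,s)\otimes\cM(\rho,s)^{-1}.\]
Let $E'$ be the reduced union of the components named in (a). As $\phi|E'=1$, this bundle is holomorphically trivial on $E'$. Holomorphic sections of a unitary flat bundle on a compact curve are locally constant, by the maximum principle. So $\psi$ is trivial on $H_1(E')$, which maps onto $H_1(E)$. Thus $\phi$ fixes every character of $H_1(L)$.
\end{proof}

Let $\G$ be a tree. A \emph{branch} at $v$ is a connected component of $\G-v$, and its \emph{root} is the vertex adjacent to $v$. A branch is called \emph{unimodular} if it has determinant $1$ and all its curves are rational. Theorem \ref{criterion} shows:
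\begin{itemize}
\item[($*$)] If a homologically trivial automorphism preserves $v$ and moves a branch at $v$, then this branch is unimodular.
\end{itemize}
A unimodular branch $B$ at $v$ can be eliminated from $M$ over $\Z$. The only effect on the rest of $M$ is to replace $b_v$ by $b_v-c_B$, where $c_B\in\Z$ is the diagonal entry of $M_B^{-1}$ at the root. The group $\Delta$ is unchanged and is generated by the remaining meridians.

The next lemma turns a given finite group into the full group $G$ without affecting the homology. Recall that $K$ is the kernel of the action of $G$ on $H_1(L)$.

\begin{lemma}\label{rigid}
Consider an $F$-plumbing whose graph $\G_0$ is a negative definite tree. Suppose that $F$ preserves a curve $E_0$ and that all other curves have weight at most $-2$. Let $L_0$ be the link. Then there is a singularity $X$, not weighted homogeneous, such that $H_1(L)\simeq H_1(L_0)$, $G=F$, and $K$ is the kernel of the action of $F$ on $H_1(L_0)$.
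\end{lemma}
\begin{proof}
Let $Z\le F$ be the pointwise stabilizer of $E_0$. It is cyclic, say of order $m$. Put $A=F/Z$. As in \cite[Theorem 5]{M} we first cut out $A$ by orbits. Take three orbits $O_1,O_2,O_3$ of general points of $E_0$. The automorphisms of $E_0$ preserving each of them form a finite group $A_1\supseteq A$. Let $O_4$ be the $A$-orbit of a further general point with trivial stabilizer in $A_1$. Then $A$ is the group of all automorphisms of $E_0$ preserving each $O_i$.

Choose eight distinct primes $\ell_i,\ell_i'$, $i=1,\dots,4$, larger than $m$ and than the determinants of all subgraphs of $\G_0$. By the Chinese remainder theorem there is a graph $B_i$ of rational curves, consisting of a centre and three chains of determinants $m,\ell_i,\ell_i'$, with $e=1/(m\ell_i\ell_i')$. The first chain is empty if $m=1$. This graph is negative definite of determinant $1$. Take as its root the outer end of the first chain, or the centre if $m=1$.

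Twist $N_0$ by $-\sum c_{B_i}O_i$ and attach $B_i$ at the points of $O_i$. This is possible because, by the computation leading to (\ref{bridge}), $Z$ acts trivially on the centre of $B_i$. Eliminating the new branches gives back $\G_0$. So the new graph is negative definite, and the singularity $X$ given by Lemma \ref{plumb} has $H_1(L)\simeq H_1(L_0)$. The resolution is minimal good, as every $(-1)$-curve has valency at least three. It has bridges, so $X$ is not weighted homogeneous.

We may assume $F\le G$. The centres of the copies of $B_i$ are the only nodes carrying a leg of determinant $\ell_i$, and the only bridge from such a centre leads to $E_0$. Hence $G$ preserves $E_0$ and each $O_i$, and acts on $E_0$ through $A$. An element of $G$ which is trivial on $E_0$ fixes three points on the centre of a copy of $B_1$, so it is trivial on that curve. By (\ref{bridge}) its order divides $m$. Thus $|G|\le m|A|$ and $G=F$.

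Finally, the components moved by an element of $F$ are those which it moves in $\G_0$, together with some entire copies of the $B_i$. These copies are unimodular orthogonal summands. Theorem \ref{criterion} gives the assertion on $K$.
\end{proof}

Put $\Pi_n=\GL(2,\C)/\Z_n$, where $\Z_n$ consists of scalar matrices, and let $T_n\simeq(\C^*)^2$ be the image of the diagonal matrices. The group $\Pi_n$ consists of the bundle automorphisms of $\OO(-n)$ covering automorphisms of $\PP^1$. It is isomorphic to $\GL(2,\C)$ for odd $n$ and to $\C^*\times\PSL(2,\C)$ for even $n$.

\begin{theorem}\label{kernel}
Let $X$ be a normal surface singularity which is not weighted homogeneous.

{\rm (i)} If $\G$ has a circuit, for instance if $H_1(L)$ has odd rank, then $G$ acts faithfully on $H_1(L)$.

{\rm (ii)} If $H_1(L)$ is not a finite cyclic group then $K$ is cyclic.

{\rm (iii)} If $H_1(L)\simeq\Z_n$ then $K$ embeds into $\Pi_n$.

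\noindent Conversely, let $H$ be a finitely generated abelian group of even rank. Let $F$ be any finite cyclic group or, if $H\simeq\Z_n$, any finite subgroup of $\Pi_n$. Then there is such an $X$ with $H_1(L)\simeq H$ and $G=K\simeq F$.
\end{theorem}
\begin{proof}
If $\G$ has a circuit, an element of $K$ is the identity on two curves through a double point. Having finite order, it is trivial.

Let $\G$ be a tree. Since $K$ reverses no edge, the vertices preserved by $K$ form a non-empty subtree $\G^K$. By ($*$) all branches leaving $\G^K$ are unimodular. Suppose that $K$ is not cyclic. Then no component is fixed pointwise by $K$. So all components are rational by Theorem \ref{criterion}, and each contains at most two fixed points. Hence $\G^K$ is a chain. Eliminating the other branches presents $H_1(L)=\Delta$ by a tridiagonal matrix with entries $-1$ next to the diagonal. Therefore $H_1(L)$ is cyclic, say of order $n$. This proves (ii).

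If $\G^K$ contains an edge then $K$ embeds into $(\C^*)^2\simeq T_n$. Otherwise $\G^K$ is a single curve $E_0$, and $n=b_0-\sum c_B$, the sum being over the branches at $E_0$. Let $B$ meet $E_0$ in $x_B$. The divisor $\sum c_Bx_B$ is $K$-invariant, so $K$ acts faithfully on the bundle $N_0(\sum c_Bx_B)$ of degree $-n$. As cyclic groups embed into $\Pi_n$ too, (iii) follows.

For the converse with $H\simeq\Z_n$, apply Lemma \ref{rigid} to the action of $F\le\Pi_n$ on $\OO(-n)$. In the remaining case $F$ is cyclic. Write $H=\Z^{2g}\oplus T$ with $T=\bigoplus_{i=1}^s\Z_{a_i}$, $a_i\ge2$. We construct a graph with centre of genus $g$ and $\Delta\simeq T$. If $T=0$, take one vertex of weight $-1$. Otherwise put $a=\prod a_i$ and choose integers $b$ and $0\le\beta<a^2$ with
\[b-\sum_i\frac1{a_i}-\frac\beta{a^2}=\frac1{a^2}.\]
Then $\beta\equiv-1$ mod $a$. Take a centre of weight $-b$ and legs with continued fractions $a^2/\beta,a_1,\dots,a_s$. This graph is negative definite of determinant $a$. The quotient of $\Delta$ by the central meridian has generators $x_0,\dots,x_s$ and relations $a^2x_0=a_ix_i=\beta x_0+\sum_{i\ge1}x_i=0$. So it is isomorphic to $T$, which has order $a$, and $\Delta\simeq T$. Let $F$ act by scalars on the central bundle and attach the legs. The action is homologically trivial by Theorem \ref{criterion}, and Lemma \ref{rigid} applies.
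\end{proof}

\begin{corollary}
A finite group acts faithfully on some normal surface singularity whose link is an integral homology sphere if and only if it embeds into $\GL(2,\C)$.
\end{corollary}
\begin{proof}
This is the case $n=1$ of the Theorem, together with the fact that $G=\C^*$ for weighted homogeneous singularities with such a link \cite[Theorems 2 and 6]{M}.
\end{proof}

\begin{remark}
Let $X\subset(\C^3,0)$ be defined by $f$, and consider a finite group of right equivalences of $f$. Those of its elements which act on the Milnor lattice as elements of the monodromy group are trivial on $H_1(L)$. This is shown in the proof of \cite[Theorem 7]{M} by an argument which does not need homogeneity. So these elements form a subgroup of $K$, up to conjugation, and Theorem \ref{kernel} applies to them.
\end{remark}

\section{The finite group $K$}
We first determine how $K$ can sit inside $G$.

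\begin{theorem}\label{pairs}
Let $F$ be a finite group and $F'$ a normal subgroup. There is a normal surface singularity, not weighted homogeneous, with $(G,K)\simeq(F,F')$ if and only if one of the following holds.

{\rm (i)} $F'$ is cyclic and central in $F$.

{\rm (ii)} $F'=F$, and $F$ embeds into some $\Pi_n$.

{\rm (iii)} $F$ embeds into some $\Pi_n$ as a group of monomial matrices, $F_0=F\cap T_n$ has index two, and $F'$ is either $F_0$ or a cyclic subgroup of $F_0$.
\end{theorem}
\begin{proof}
To prove necessity we may assume $K\ne1$. Then $\G$ is a tree. After blowing up a double point if necessary, $G$ preserves a component $E_0$. It acts faithfully on the normal bundle of $E_0$, and the pointwise stabilizer of $E_0$ acts by scalars. If $K$ lies in this stabilizer we have (i). Otherwise $E_0$ is rational by Theorem \ref{criterion}, and $G\le\Pi_n$ with $n=b_0$.

If all branches at $E_0$ are unimodular, the meridian of $E_0$ generates $H_1(L)$, and we have (ii). If not, then $K$ fixes a point of $E_0$ by ($*$). So it acts on $E_0$ through a non-trivial cyclic group with two fixed points $0,\infty$. These are permuted by $G$. Hence $G$ consists of monomial matrices, and $K\le G_0=G\cap T_n$. Suppose that $K$ is not cyclic. As in the proof of Theorem \ref{kernel}, $\G^K$ is then a chain through $E_0$ whose meridians generate $H_1(L)$. This chain is $G$-invariant, and $G_0$ preserves each of its vertices. Thus $K=G_0$. We obtain (iii) if $G_0\ne G$, and (i) or (ii) if $G_0=G$.

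For sufficiency, it is enough by Lemma \ref{rigid} to find suitable $F$-plumbings with homological kernel $F'$. In case (ii) take $\OO(-n)$.

In case (i) let $W$ be the sum of three copies of the representation of $F$ induced from a faithful character of $F'$. The elements of $F'$ act by scalars, and every eigenspace of any other element has codimension at least three. So $A=F/F'$ acts freely on $\PP(W)$ outside a subset of codimension at least three. Let $E_0\subset\PP(W)$ be the preimage of a general complete intersection curve of high degree in $\PP(W)/A$. It is a smooth connected irrational curve on which $A$ acts freely. The group $F$ acts faithfully on $\OO(-1)|E_0$, and its kernel on the homology is $F'$ by Theorem \ref{criterion}.

In case (iii) start with the action of $F$ on $\OO(-n)$ over $E_0=\PP^1$. The points $0,\infty$ form an orbit with stabilizer $F_0$. If $F'=F_0$, attach $(-2)$-curves at these points and twist $N_0$ until the graph is negative definite. By Theorem \ref{criterion} the kernel is $F_0$.

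It remains to treat a cyclic $F'\le F_0$ of order $m\ge2$. A pair of characters of $F'$ with trivial common kernel is a unimodular vector in $\Z_m^2$. On it (\ref{step}) acts by the matrix $\left(\begin{smallmatrix}b&1\\-1&0\end{smallmatrix}\right)$. For $b\ge2$ these matrices generate the finite group $\SL(2,\Z_m)$ as a semigroup, and this group is transitive on unimodular vectors. So we can attach at $0$ a chain $E_1,\dots,E_l$ of rational curves of weights at most $-2$ such that $F'$ acts trivially on $E_l$. Let $Z\supseteq F'$ be the cyclic pointwise stabilizer of $E_l$, with faithful normal character $\nu$. At a general point of $E_l$ attach a rational $(-m)$-curve followed by a rational curve $E'$. By (\ref{step}), $Z$ acts on $E'$ through $\nu^m$, hence with kernel $F'$. Attach $(-2)$-curves, to be called leaves, at two general orbits of $E'$. The $(-m)$-curves and the leaves are pairwise disjoint. So by twisting the bundles over all other curves we can make the graph negative definite, with all weights at most $-2$.

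The group $F'$ preserves each of the curves just named and, being normal, each of their translates. So it is homologically trivial. Conversely let $\phi\in F$ be homologically trivial. It preserves $E'$. For otherwise it would move $E'$ and all its leaves, and half the difference of two leaves would be a non-integral vector in the dual of the moved lattice. By ($*$), $\phi$ also preserves each leaf of $E'$. Therefore it fixes the general point chosen on $E_l$ and at least three points of $E'$. Hence $\phi\in Z$, and then $\phi\in F'$.
\end{proof}

We now fix the graph and ask which finite groups act homologically trivially on some singularity with that graph. By Theorem \ref{kernel} only trees matter, and chains of rational curves belong to cyclic quotient singularities. The answer for the other trees involves a recursive condition.

Let $S$ be a finite group with characters $\tau,\nu$ having trivial common kernel, and let $k$ be the order of $\tau$. Let $B$ be a branch whose root has weight $-b$. The \emph{subbranches} of $B$ are the components left after removing the root. We say that $B$ \emph{admits} $(S;\tau,\nu)$ in the following two cases.
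\begin{itemize}
\item $k=1$, and every subbranch admits $(S;\nu,1)$.
\item $k>1$ and the root is rational. At most one subbranch is set aside, and it admits $(S;\tau^b\nu,\tau^{-1})$. The others can be grouped into $k$-tuples of isomorphic unimodular branches admitting $(\ker\tau;\nu,1)$.
\end{itemize}

\begin{theorem}\label{graph}
Let $\G$ be the graph of a minimal good resolution, and suppose that it is a tree with a node.

{\rm (i)} If $X$ has graph $\G$ and is not weighted homogeneous, then $C$ is the kernel of $K\to\Aut\G$. If no vertex carries two isomorphic unimodular branches, for instance if $\G$ is star shaped, then $K=C$. In that case the subgroups of $K$ which occur are the cyclic groups listed in Theorem \ref{nodes}.

{\rm (ii)} Let $\G$ have a bridge. A finite group $F$ embeds into $K$ for some singularity with graph $\G$ if and only if there is a vertex $v$ with one of the following properties.
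\begin{itemize}
\item $F$ has a faithful character $\nu$ such that all branches at $v$ admit $(F;\nu,1)$.
\item The vertex $v$ is rational, $F$ embeds into $\Pi_{b_v}$, and the branches at $v$ correspond bijectively to the points of an $F$-invariant subset of $\PP^1$ as follows. Branches on one orbit are isomorphic, and they are unimodular unless the orbit is a single point. The branch at $x$ admits $(F_x;\nu_x,\tau_x)$, where $(\tau_x,\nu_x)$ is the pair of the stabilizer $F_x$ on $\OO(-b_v)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The elements of $C$ preserve all components and fix the irrational ones pointwise, so $C\le K$ by Theorem \ref{criterion}. An element of $K$ preserving all components is trivial on the irrational nodes by the same theorem. It is trivial on the rational nodes because it has three fixed points on each. An element of $K$ not preserving all components still preserves one, and so moves some branch at a preserved vertex. By ($*$) this branch and its image are unimodular. In a star shaped graph one of any two branches at a vertex is part of a leg, and has determinant at least $2$.

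(ii) Let $F\le K$. It preserves a component $E_v$. Suppose that a subgroup $S$ preserves a branch $B$ directed away from $v$, with pair $(\tau,\nu)$ at the point where the root is attached. We show by induction that $B$ admits $(S;\tau,\nu)$. If $\tau=1$ then $S$ fixes the root pointwise, and each subbranch has the pair $(\nu,1)$. Otherwise the root is rational by Theorem \ref{criterion} and has exactly one more fixed point. A subbranch at this point has the pair given by (\ref{step}). The other subbranches lie in orbits of length $k$ with stabilizer $\ker\tau$, and are unimodular by ($*$). This completes the induction. The same reasoning at $E_v$ gives the first property if $F$ acts trivially on $E_v$, and the second one if not.

Conversely, the conditions allow us to build an $F$-plumbing with graph $\G$, starting at $v$. On the root of a branch admitting $(S;\tau,\nu)$ let $S$ act by the scalar $\nu$ if $k=1$, and by $(z,t)\mapsto(\tau z,\nu t)$ if $k>1$. In the latter case attach the exceptional subbranch at $\infty$ and each $k$-tuple along a general orbit. An irrational curve lies in no unimodular branch, so it is fixed pointwise by $F$. The components moved by an element of $F$ form a disjoint union of unimodular branches. Lemma \ref{plumb} and Theorem \ref{criterion} finish the proof.
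\end{proof}

\begin{remarks}
(i) In part (ii) the order of $F$ divides $n(\G)\cdot|\Aut\G|$, by part (i) and Theorem \ref{nodes}. So only finitely many groups have to be tested for a given graph.

(ii) Theorems \ref{nodes} and \ref{graph} list the groups \emph{contained} in $C$ or $K$ for some analytic structure. We do not determine, for a fixed graph, which of the non-maximal ones are equal to $C$ or $K$. Example \ref{taut} shows that it may be none of them.
\end{remarks}

\section{Examples}
\begin{example}
For the graph of $E_{12}$ we have $g=0$, $b=1$, $(\alpha_i)=(2,3,7)$ and $\beta_i=1$. Then $\chi=e=1/42$, and $d_k\ge0$ only for $k=2$. Theorem \ref{hurwitz} gives $|G|\le2$ in the non-homogeneous case. The singularity $x^2+y^3+z^7+yz^5=0$ attains the bound, in agreement with \cite[Example 3]{M}.
\end{example}

\begin{example}\label{taut}
Join two rational $(-3)$-curves by a rational $(-m)$-curve, $m\ge2$, and give each of them two legs consisting of one $(-2)$-curve. This is the graph of a quotient cusp, which is rational and taut \cite{La,NW}. It has $n(\G)=m$ and no unimodular branch. So the unique singularity with this graph has $K\simeq\Z_m$.
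\end{example}

\begin{example}
Theorem \ref{hurwitz} does not extend to graphs with bridges, even with another constant. Join two elliptic curves of weight $-b$ by a rational $(-m)$-curve, where $b,m\ge2$. Then $-P\cdot P=2m/(bm-2)$ lies in $(0,2]$. But by Theorem \ref{nodes} some singularity with this graph has $|G|\ge m$.
\end{example}

\begin{example}
Non-abelian kernels occur for hypersurfaces in $\C^3$. Let $X$ be defined by
\[x^2y^2+y^2z^2+z^2x^2-2xyz(x+y+z)+x^5+y^5+z^5=0 .\]
The quartic part defines a rational curve with three cusps, at which the quintic part does not vanish. So $X$ is superisolated \cite{Lu}: blowing up the origin gives a smooth surface, and the exceptional curve is the quartic, with self intersection number $-4$. This curve is homeomorphic to a sphere. Hence $H_1(L)\simeq\Z_4$ is generated by its meridian, and $K=G$. In particular the group $\mathrm S_3$ of permutations of the coordinates acts trivially on $H_1(L)$. On the minimal good resolution it permutes the three unimodular branches which resolve the cusps.
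\end{example}

\end{document}
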